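\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\E}{\mathcal E}
\newcommand{\RR}{\mathbf R}
\newcommand{\db}{\bar\partial}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Vr}{V_{\mathrm{reg}}}
\newcommand{\Vs}{V_{\mathrm{sing}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{Hthm}{Hodge Theorem}

\begin{document}
\title[A short proof of the Hodge-type decomposition]
{A short proof of the explicit Hodge-type decomposition on projective
complete intersections.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Henkin and Polyakov on the explicit
Hodge-type decomposition of residual currents on a reduced complete
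intersection $V\subset\CP^n$. The theorem follows from one identity on
$V\times V$, which we verify directly, singular points included.
\end{abstract}

\maketitle

\section{Introduction.}

The purpose of this article is to simplify the proof of the main theorem of
Henkin and Polyakov \cite{HP1}. On a projective complete intersection,
possibly singular, their theorem is an explicit counterpart of the following
classical statement.

\begin{Hthm}
On a projective manifold there are linear operators $I$ and $L$ on smooth
$\db$-closed $(0,q)$-forms, $q\ge1$, such that $\phi=\db I[\phi]+L[\phi]$.
Here $L$ is a projection onto a finite-dimensional space of real analytic
forms, and its kernel consists of the exact forms.
\end{Hthm}

Integral formulas on nonsingular subvarieties go back to Stout \cite{St} and
Hatziafratis \cite{Ha}. For singular projective varieties we know of two
routes. In \cite{HP1} a Cauchy-Weil-Leray formula is constructed on a tube
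around the variety, lifted to the unit sphere, and each of its terms is
estimated as the tube shrinks. Andersson \cite{An2}, who treats arbitrary
varieties of pure dimension, starts from weighted formulas on $\CP^n$
(see \cite{Go}) and concentrates them on the variety by means of Hefer
morphisms and the currents of a free resolution. To cross the singular set he
applies the Koppelman formula of Andersson and Samuelsson
\cite[Theorem 1.4]{AS}, which rests on the calculus of pseudomeromorphic
currents.

The proof below needs no integral formula in the ambient space, no limit of
operators, and no pseudomeromorphic calculus. We write down the kernel, find
its differential by an algebraic computation, and test it against forms on
$V\times V$. The main observation is that the test form may be taken to have
top antiholomorphic degree in one of the two variables. On such forms a
cut-off in that variable commutes with $\db$, so the singular set can be
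removed at no cost. What is left is the Bochner-Martinelli formula for
functions at a regular point.

We first recall the setting of \cite{HP1}. Let
\begin{equation}\label{Variety}
V=\{z\in\CP^n:\ P_1(z)=\dots=P_m(z)=0\}
\end{equation}
be a reduced complete intersection of dimension $k=n-m\ge1$, so that
$dP_1\wedge\dots\wedge dP_m$ vanishes on $V$ exactly along $\Vs$. Put
$$\kappa=\sum_{j=1}^m\deg P_j-n-1,\qquad
\omega'=\sum_{l=0}^n(-1)^lz_l\bigwedge_{j\ne l}dz_j,\qquad
U_\alpha=\{z_\alpha\ne0\}.$$
Let $\E^q(\ell)$ be the space of smooth $(0,q)$-forms on $\CP^n$ of
homogeneity $\ell$, i.e. with values in $\mathcal O(\ell)$. The
Coleff-Herrera residue \cite{CH} of $\psi\in\E^k(\kappa)$ is
\begin{equation}\label{Residue}
R(\psi)=c\sum_\alpha\lim_{\epsilon\to0}
\int_{\{|P_j/z_\alpha^{\deg P_j}|=\epsilon_j,\ j=1,\dots,m\}}
\vartheta_\alpha\,\frac{\omega'\wedge\psi}{P_1\cdots P_m}.
\end{equation}
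Here $\{\vartheta_\alpha\}$ is a partition of unity subordinate to
$\{U_\alpha\}$, and $\epsilon$ follows an admissible path, on which
$\epsilon_j/\epsilon_{j+1}^l\to0$ for all $l$. The constant $c\ne0$ is
immaterial and is fixed in Section~\ref{Values}.

A \emph{residual current} $\phi$ of type $(0,q)$ is given by a form
$\Phi\in\E^q(0)$ and acts by
$$\langle\phi,\gamma\rangle=R(\Phi\wedge\gamma),\qquad
\gamma\in\E^{k-q}(\kappa).$$
It belongs to the space $Z_R^{(0,q)}(V)$ of \emph{$\db$-closed residual
currents} if $\db\Phi=\sum P_j\Omega_j$ with smooth $\Omega_j$. In \cite{HP1}
both $\Phi$ and the test form $\omega'\wedge\gamma$ are collections of forms
on the charts $U_\alpha$ that agree modulo the $P_j$. Gluing them by a
partition of unity gives the present description. By $C^{(0,q)}(V)$ we denote
the space of currents on $V$, i.e. of continuous functionals on
$\E^{k-q}(\kappa)$ that vanish on multiples of the $P_j$. For
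$T\in C^{(0,q-1)}(V)$ we put
$\langle\db T,\gamma\rangle=(-1)^q\langle T,\db\gamma\rangle$.

\begin{theorem}[Henkin and Polyakov]\label{Main}
Let $V$ be as in \eqref{Variety}. Then
\begin{itemize}
\item[(i)] formula \eqref{LFormula} defines a finite-dimensional projection
$L_k:Z_R^{(0,k)}(V)\to Z_R^{(0,k)}(V)$ whose values are given by real analytic
forms, formula \eqref{IFormula} defines linear operators
$I_q:Z_R^{(0,q)}(V)\to C^{(0,q-1)}(V)$ for $q=1,\dots,k$, and, with $L_q=0$
for $q<k$,
\begin{equation}\label{Decomposition}
\phi=\db I_q[\phi]+L_q[\phi]\qquad\text{for all }\phi\in Z_R^{(0,q)}(V);
\end{equation}
\item[(ii)] for $q<k$ the current $I_q[\phi]$ solves the equation
$\db T=\phi$, and for every $q$ its restriction to $\Vr$ is a residual current
given by a $C^\infty$ form on $\CP^n\setminus\Vs$;
\item[(iii)] $\phi\in Z_R^{(0,k)}(V)$ equals $\db T$ for some
$T\in C^{(0,k-1)}(V)$ iff $L_k[\phi]=0$.
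\end{itemize}
\end{theorem}

{\bf Remark 1.} The kernels of $I_q$ and $L_k$ are those of \cite{HP1},
integrated along the fibers of the sphere over $\CP^n$ (see Remark 4). In
\cite{HP1} smoothness in (ii) is asserted outside auxiliary hypersurfaces of
$V$. These contain $\Vs$, so the statement above includes that one.

{\bf Remark 2.} Two nonelementary results are quoted, both in
Section~\ref{Values} and both also used in \cite{HP1}. They are Hironaka's
theorem \cite{Hi} and the description of the limit \eqref{Residue} as a
principal value \cite{CH}.

{\bf Remark 3.} Several devices are borrowed. Lemma~\ref{Continuation} is the
standard construction of principal values \cite{HL} by the method of Atiyah
\cite{At} and Bernstein and Gelfand \cite{BG}. The use of a contraction to
handle Cauchy-Fantappi\`e forms follows \cite{An1}. The vector $s$ in
\eqref{Sections} and the blow-up of the diagonal appear in \cite{An2}.
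Steps 1 and 3 of Proposition~\ref{Identity} are modeled on the dimension
principle of Andersson and Wulcan \cite{AW}, which they replace by a direct
computation. Our contribution is the short argument that joins these devices.

\section{Principal values on analytic sets.}\label{Values}

In this section we express $R$ as an integral over $V$ and define its analogue
on $V\times V$.

Let $X$ be an analytic set of pure dimension in a complex manifold $M$. We
call a function $w$ on $M$ a \emph{gauge} if its zeros are nowhere dense in
$X$ and locally $w=v\sum|h_j|^2$, with $v>0$ smooth and $h_j$ holomorphic.

\begin{lemma}\label{Continuation}
Let $w_1,\dots,w_r$ be gauges such that
$X^\circ=X\setminus\{w_1\cdots w_r=0\}$ is a manifold. Let $u$ be a form on
$X^\circ$ which, near each point of $X$, is the product of a smooth form on
$M$ and a meromorphic form without poles in $X^\circ$.

Then for each compact subset of $M$ there is $N$ such that, for all $C^N$
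forms $\psi$ supported in it, the function
$$F(\lambda)=\int_{X^\circ}w_1^{\lambda_1}\cdots w_r^{\lambda_r}\,
u\wedge\psi,\qquad\re\lambda_j\gg0,$$
continues holomorphically to a neighborhood of
$\{\re\lambda_1\ge0,\dots,\re\lambda_r\ge0\}$, and
$|F(0)|\le C\|\psi\|_{C^N}$.
\end{lemma}

\begin{proof}
The statement is local. By Hironaka's theorem there is a proper modification
of $X$ by a manifold on which, in suitable local coordinates $x$, each $w_j$
is a positive smooth function times the squared modulus of a monomial. After a
partition of unity, $F$ is a finite sum of integrals
$\int\varphi_\lambda\prod_l|x_l|^{2\mu_l}x_l^{-p_l}$. Here $\varphi_\lambda$
is a compactly supported $C^N$ density, entire in $\lambda$, the $\mu_l$ are
linear forms in $\lambda$ with nonnegative coefficients, and $p_l=0$ if
$\mu_l\equiv0$. Take $N\ge\sum p_l$ and integrate by parts in each variable,
using
$$\frac{|x|^{2\mu}}{x^p}=\frac1{(\mu+1)\cdots(\mu+p)}\,
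\frac{\partial^p}{\partial\bar x^p}
\Big(|x|^{2\mu}\,\frac{\bar x^p}{x^p}\Big).$$
The resulting integrals converge and are holomorphic for $\re\mu_l>-1$.
\end{proof}

We put $\pv\int_Xu\wedge\psi=F(0)$. A further gauge with exponent $0$ does not
change $F$, so this number is independent of the gauges. It depends only on
the restriction of $u\wedge\psi$ to $X^\circ$, and it is the ordinary integral
if this restriction is integrable. Adjoining any gauge $w$ to the family, we
obtain
\begin{equation}\label{Removal}
\pv\int_Xu\wedge\psi
=\Big(\pv\int_Xu\wedge w^\lambda\psi\Big)\Big|_{\lambda=0},
\end{equation}
where the right-hand side is continued from $\re\lambda\gg0$ and is
holomorphic at $\lambda=0$.

Let $\omega$ be the Poincar\'e residue form on $V$, defined by
$\omega\wedge dP_1\wedge\dots\wedge dP_m=\omega'$. It is a meromorphic
$k$-form of homogeneity $-\kappa$ with neither zeros nor poles on $\Vr$. For
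reduced $V$, Theorems 1.7.2 and 1.8.3 of \cite{CH} say the following. Near
each point of $V$ there is a holomorphic function $g$, whose zeros on $V$
contain $\Vs$ and are nowhere dense, such that for $\psi$ supported near this
point the tube integrals of $\omega'\wedge\psi/(P_1\cdots P_m)$ tend to
$\pm(2\pi i)^mG(+0)$. Here
$G(\tau)=\int_{V\cap\{|g|^2>\tau\}}\omega\wedge\psi$, and the sign depends
only on $n$ and $m$. Now
$$\int_V|g|^{2\lambda}\,\omega\wedge\psi
=\int_0^\infty\lambda\tau^{\lambda-1}G(\tau)\,d\tau\qquad(\re\lambda\gg0).$$
The right-hand side is holomorphic for $\re\lambda>0$ and tends to $G(+0)$ as
$\lambda\downarrow0$. So, with a suitable $c$ in \eqref{Residue},
\begin{equation}\label{RProperties}
R(\psi)=(2\pi i)^{-k}\,\pv\int_V\omega\wedge\psi,\qquad R\circ\db=0.
\end{equation}
The second equality is Stokes' formula on the tubes, applied to forms
supported in one chart. By the first, a residual current $\phi$ and the
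pull-back of $\Phi$ to $\Vr$ determine each other.

Let $\Delta$ be the diagonal of $\CP^n_\zeta\times\CP^n_z$. We call a smooth
form on its complement \emph{tame} if, on the blow-up of $\Delta$, it is
locally a smooth form divided by a power of $\sigma$, where $\sigma=0$ is a
holomorphic equation of the exceptional divisor. Put
$$\rho=\frac{|\zeta\wedge z|^2}{|\zeta|^2|z|^2},\qquad
\nu(z)=\frac{|dP_1\wedge\dots\wedge dP_m|^2}{|z|^{2\sum(\deg P_j-1)}},$$
where $|\zeta\wedge z|^2=|\zeta|^2|z|^2-|\bar z\cdot\zeta|^2$.
Lemma~\ref{Continuation} applies to the strict transform of $V\times V$ with
the gauges $\rho$, $\nu(\zeta)$, $\nu(z)$. It defines
$$\RR(\Psi)=(2\pi i)^{-2k}\,\pv\int_{V\times V}
\omega(z)\wedge\omega(\zeta)\wedge\Psi$$
for every $(0,2k)$-form $\Psi$ of homogeneity $(\kappa,\kappa)$ that is the
product of a tame form and a sufficiently differentiable one. On forms of
class $C^N$ on the whole of $\CP^n\times\CP^n$, with $N$ large, we have
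\begin{equation}\label{Fubini}
\RR=R\circ R_\zeta,\qquad\RR\circ\db=0,
\end{equation}
where $R_\zeta(\psi_1(\zeta)\wedge\psi_2(z))=R(\psi_1)\psi_2(z)$ and $R=0$ in
degrees other than $k$. Indeed, for $\psi_1(\zeta)\wedge\psi_2(z)$ the
function $F$ with gauges $\nu(\zeta),\nu(z)$ splits into two factors, so that
\eqref{Fubini} follows from \eqref{RProperties}; and sums of such forms are
dense.

\section{Integral formula on a complete intersection.}\label{Formula}

In this section we construct the kernel and prove the identity on which
Theorem~\ref{Main} rests.

Let $e_0,\dots,e_n$ be symbols that anticommute with each other and with the
differentials, and identify a vector $v$ with $\sum v_le_l$. Let $t$ be an
auxiliary variable, and let $\delta$ be the odd derivation that annihilates
differential forms and sends $e_l$ to $t\zeta_l-z_l$. It anticommutes with
$\db$. Put
$$Q_j=\sum_{l=0}^ne_l\int_0^1\frac{\partial P_j}{\partial z_l}
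\big(z+\tau(t\zeta-z)\big)\,d\tau,\qquad Q=Q_1\cdots Q_m,$$
so that $\delta Q_j=P_j(t\zeta)-P_j(z)$, and
\begin{equation}\label{Sections}
a=\frac{\bar z}{\bar z\cdot(t\zeta-z)},\qquad
b=\frac{\bar\zeta}{\bar\zeta\cdot(t\zeta-z)},\qquad
s=\frac{(\bar z\cdot\zeta)\,\bar\zeta-|\zeta|^2\,\bar z}{|\zeta\wedge z|^2}.
\end{equation}
Then $\delta a=\delta b=\delta s=1$, so $\delta$ annihilates the even elements
$\db a$, $\db b$, $\db s$. We expand $a$ in powers of $t$ and $b$ in powers of
$1/t$; these two series will not be multiplied together in the proof. Their
coefficients are real analytic for $\zeta,z\ne0$, since the denominators are
powers of $|z|^2$ and $|\zeta|^2$.

For $u$ of degree $k+1$ in the $e_l$, let $[u]$ be the coefficient of
$t^\kappa e_0\cdots e_n$ in $uQ$, the differentials being written on the left.
Define
\begin{equation}\label{Kernel}
\begin{gathered}
K=\sum_{j+l=k-1}\Big(\big[s\,(\db s)^j\,b\,(\db b)^l\big]
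-\big[s\,(\db s)^j\,a\,(\db a)^l\big]\Big),\\
A=\big[a\,(\db a)^k\big],\qquad B=\big[b\,(\db b)^k\big].
\end{gathered}
\end{equation}
These forms descend to $\CP^n\times\CP^n$ with homogeneity $(\kappa,0)$.
Indeed, $a,b,s$ have degree zero in $\bar\zeta$ and in $\bar z$, rescaling
$\zeta$ has the same effect as rescaling $t$, and the joint degree in
$(\zeta,z)$ is $\sum(\deg P_j-1)-(k+1)=\kappa$. The $(0,k-1)$-form $K$ is
smooth off $\Delta$. The $(0,k)$-forms $A$ and $B$ are smooth everywhere; $A$
contains only the differentials $d\bar z$, and $B$ only $d\bar\zeta$.

\begin{lemma}\label{KernelLemma}
The form $K$ is tame, and $\db K=A-B$ on $(V\times V)\setminus\Delta$.
\end{lemma}

\begin{proof}
On $U_\alpha\times U_\alpha$ take $\zeta_\alpha=z_\alpha=1$ and put
$\eta=\zeta-z$. Then
\begin{equation}\label{sLocal}
s=\frac{(\bar z\cdot\zeta)\,\bar\eta-(\bar\eta\cdot\zeta)\,\bar z}
{|\eta\wedge z|^2},
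\end{equation}
and the denominator is a positive definite Hermitian form in
$(\eta_l)_{l\ne\alpha}$. On the blow-up $\eta=\sigma v$ with a nonvanishing
holomorphic vector $v$. Hence $\sigma s$ and $\sigma\db s=\db(\sigma s)$ are
smooth, and $K$ is tame.

If $u$ has degree $k+2$ in the $e_l$, then $uQ$ has degree $n+2$ and vanishes.
Applying $\delta$, we get
\begin{equation}\label{Cramer}
(\delta u)\,Q=\sum_{j=1}^m\pm\big(P_j(t\zeta)-P_j(z)\big)\,u\prod_{l\ne j}Q_l,
\end{equation}
so $[\delta u]=0$ on $V\times V$. For $h=a$ or $h=b$ put
$S_r=\sum_{j+l=r}(\db s)^j(\db h)^l$. Then
\begin{align*}
\db(s\,h\,S_{k-1})&=h\big(S_k-(\db h)^k\big)-s\big(S_k-(\db s)^k\big)\\
&=\delta(s\,h\,S_k)+s(\db s)^k-h(\db h)^k.
\end{align*}
It remains to apply $[\,\cdot\,]$ and subtract the case $h=a$ from the case
$h=b$.
\end{proof}

\begin{proposition}\label{Identity}
Let $\psi$ be a smooth $(0,k)$-form on $\CP^n\times\CP^n$ of homogeneity
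$(0,\kappa)$.

Then, with $\db$ computed off the diagonal,
\begin{equation}\label{MainIdentity}
\RR\big(\db(K\wedge\psi)\big)+R\big(\psi|_\Delta\big)=0.
\end{equation}
\end{proposition}

\begin{proof}
Denote the left-hand side by $E(\psi)$. By Lemma~\ref{Continuation}, $E$ is
continuous in some $C^N$ norm. By \eqref{Fubini} it vanishes on forms
supported off $\Delta$. So we may assume that $\psi$ is supported in
$U_\alpha\times U_\alpha$.

\emph{Step 1. Removal of the differentials $d\bar\zeta$.} Suppose that
$\psi=d\bar\eta_l\wedge\psi'$ with a smooth $\psi'$ supported in
$U_\alpha\times U_\alpha$. Then $\psi|_\Delta=0$. On the blow-up $\rho$ is
$|\sigma|^2$ times a positive smooth function, so the form
$$\db\log\rho\wedge d\bar\eta_l
=\Big(\frac{d\bar\sigma}{\bar\sigma}+\text{smooth}\Big)
\wedge\big(\bar v_l\,d\bar\sigma+\bar\sigma\,d\bar v_l\big)$$
is smooth there. Thus $\db\log\rho\wedge K\wedge\psi$ is tame. For
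$\re\lambda\gg0$ the form $\rho^\lambda K\wedge\psi$ is of class $C^N$ across
$\Delta$, and \eqref{Fubini} gives
$$0=\RR\big(\db(\rho^\lambda K\wedge\psi)\big)
=\RR\big(\rho^\lambda\,\db(K\wedge\psi)\big)
+\lambda\,\RR\big(\rho^\lambda\,\db\log\rho\wedge K\wedge\psi\big).$$
Continuing to $\lambda=0$ by \eqref{Removal}, we get $E(\psi)=0$. Since
$d\bar\zeta_l=d\bar z_l+d\bar\eta_l$, we may assume from now on that $\psi$
contains only the differentials $d\bar z$.

\emph{Step 2. Regular points.} Suppose also that $\psi$ vanishes for $z$ near
$\Vs$. We may then take $\psi$ supported near a regular point of the diagonal
of $V\times V$, where $\psi=f(\zeta,z)\,d\bar y_1\wedge\dots\wedge d\bar y_k$
in local coordinates $y$ for $z\in V$. By \eqref{sLocal} we have
$s(\db s)^j=O(|\eta|^{-2j-1})$, and $\db K$ is bounded on $V\times V$. So
$\RR(\db(K\wedge\psi))$ is an absolutely convergent integral. By Fubini's
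theorem it suffices to prove, for fixed $z\in\Vr$, that
\begin{equation}\label{Reproducing}
\int_{\zeta\in V}\omega(\zeta)\wedge\db_\zeta(fK)=-(2\pi i)^kf(z,z).
\end{equation}

The construction commutes with unitary changes of coordinates of determinant
one. So let $z=(1,0,\dots,0)$ and $\zeta=(1,x)$, and let the tangent space of
$V$ at $z$ be $x_{k+1}=\dots=x_n=0$. Put $x'=(x_1,\dots,x_k)$ and
$J=\det(\partial P_j/\partial x_{k+l})(z)$. Then $\omega=J^{-1}dx'$ at $z$,
where $dx'=dx_1\wedge\dots\wedge dx_k$, and $s=-e_0+\bar x/|x|^2$. At
$\zeta=z$ we have
$$a=-e_0\sum_{r\ge0}t^r,\qquad b=e_0\sum_{r<0}t^r.$$
Therefore the coefficient of $t^\kappa$ in $bQ-aQ$ at this point is
$e_0Q|_{t=1}=J\,e_0\,e_{k+1}\cdots e_n$. The terms of \eqref{Kernel} with
$j<k-1$ are of lower order, and $x_{k+l}=O(|x'|^2)$ on $V$. Expanding the
term with $j=k-1$, we find
$$\omega\wedge K=(-2\pi i)^k\,\beta+O\big(|x'|^{2-2k}\big),$$
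where
$$\beta=(-1)^{k(k-1)/2}\frac{(k-1)!}{(2\pi i)^k}
\sum_{j=1}^k\frac{(-1)^{j-1}\bar x_j}{|x'|^{2k}}
\Big(\bigwedge_{l\le k,\ l\ne j}d\bar x_l\Big)\wedge dx'$$
is the Bochner-Martinelli form, with integral $1$ over every sphere
$|x'|=\epsilon$. Since
$\omega\wedge\db_\zeta(fK)=(-1)^kd_\zeta(f\,\omega\wedge K)$, Stokes' formula
on $\{|x'|>\epsilon\}$ gives \eqref{Reproducing} as $\epsilon\to0$.

\emph{Step 3. Singular points.} Now let $\psi$ be any form containing only
$d\bar z$. Take a smooth function $\chi$ equal to $0$ near $0$ and to $1$ on
$[1,\infty)$. For $\re\lambda>N$ the forms
$\chi(\nu(z)/\epsilon)\,\nu(z)^\lambda\psi$ are covered by Step 2 and tend to
$\nu(z)^\lambda\psi$ in $C^N$. Hence $E(\nu(z)^\lambda\psi)=0$. But
$\db\nu(z)\wedge\psi$ has degree $k+1$ in $d\bar z$ and so vanishes on
$V\times V$. Thus
$$0=E\big(\nu(z)^\lambda\psi\big)
=\RR\big(\nu(z)^\lambda\,\db(K\wedge\psi)\big)
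+R\big(\nu^\lambda\,\psi|_\Delta\big).$$
By \eqref{Removal} the value of the right-hand side at $\lambda=0$ is
$E(\psi)$.
\end{proof}

\section{The projection operator.}

In this section we obtain $L_k$ from the form $A$. This form is a homogeneous
polynomial of degree $\kappa$ in $\zeta$, and is zero if $\kappa<0$. We write
$$(-1)^{k+1}A
=\left[\frac{\bar z\,(d\bar z)^k}{(|z|^2-t\,\bar z\cdot\zeta)^{k+1}}\right]
=\sum_{|\mu|=\kappa}\zeta^\mu\,\Theta_\mu(z),$$
where $\mu$ is a multiindex and the forms $\Theta_\mu\in\E^k(0)$ are real
analytic. For $\phi\in Z_R^{(0,k)}(V)$ let $L_k[\phi]$ be the residual current
given by the form
\begin{equation}\label{LFormula}
-R_\zeta\big(A\wedge\Phi(\zeta)\big)
=\sum_{|\mu|=\kappa}\langle\phi,\zeta^\mu\rangle\,\Theta_\mu.
\end{equation}

\begin{proposition}\label{Projection}
The operator $L_k$ has finite rank, takes values in $Z_R^{(0,k)}(V)$, and
vanishes on $\db$-exact currents.
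\end{proposition}

\begin{proof}
The sum in \eqref{LFormula} is finite. If $\phi=\db T$, then
$\langle\phi,\zeta^\mu\rangle=\pm\langle T,\db\zeta^\mu\rangle=0$ for all
$\mu$. Finally, \eqref{Cramer} gives
$$\db A=\big[\delta\big(a(\db a)^{k+1}\big)\big]
=\sum_jP_j(\zeta)\,\Omega'_j+\sum_jP_j(z)\,\Omega''_j$$
with smooth forms $\Omega'_j$, $\Omega''_j$ on $\CP^n\times\CP^n$. Since
$R_\zeta$ annihilates multiples of $P_j(\zeta)$, the $\db$ of the form
\eqref{LFormula} is $\pm\sum_jP_j(z)\,R_\zeta(\Omega''_j\wedge\Phi(\zeta))$.
\end{proof}

\section{Smoothness of the solution operator.}

In this section we obtain $I_q$ from the form $K$. For a residual current
$\phi$ of type $(0,q)$ and $\gamma\in\E^{k-q+1}(\kappa)$ we put
\begin{equation}\label{IFormula}
\langle I_q[\phi],\gamma\rangle
=(-1)^k\,\RR\big(K\wedge\Phi(\zeta)\wedge\gamma(z)\big).
\end{equation}
By Lemma~\ref{Continuation} this expression is continuous in $\gamma$ and
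depends only on the pull-backs of $\Phi$ and $\gamma$ to $\Vr$. So $I_q[\phi]$
belongs to $C^{(0,q-1)}(V)$ and depends only on $\phi$.

\begin{proposition}\label{Smoothness}
On $\Vr$ the current $I_q[\phi]$ is a residual current given by a $C^\infty$
form on $\CP^n\setminus\Vs$, whose pull-back to $\Vr$ is
$(-1)^kR_\zeta(K\wedge\Phi(\zeta))$.
\end{proposition}

\begin{proof}
Let $\theta$ be a smooth function supported near a regular point of $V$ and
equal to $1$ in a smaller neighborhood $W$ of it. Let $\gamma$ be supported in
$W$, and split $\Phi=(1-\theta)\Phi+\theta\Phi$ in \eqref{IFormula}. We may
integrate first in $\zeta$, by \eqref{Fubini} for the first part and by
absolute convergence for the second. The first part gives a smooth form on
$W$, because $K$ is smooth off $\Delta$.

For the second part let $x,y$ be the coordinates of $\zeta,z$ in a chart of
$V$, and put $x=y+r\xi$ with $r\ge0$, $|\xi|=1$. Then $\eta/r$ is a smooth
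nonvanishing function of $(y,r,\xi)$. By \eqref{sLocal} the coefficients of
$rs$ and $r^2\db s$, and hence those of $r^{2k-1}K$, are smooth in $(y,r,\xi)$
up to $r=0$. The volume element in $x$ is $r^{2k-1}dr\,d\xi$, so the integral
in $\zeta$ is smooth in $y$.

Thus $(-1)^kR_\zeta(K\wedge\Phi(\zeta))$ is a smooth form on $\Vr$ that
represents $I_q[\phi]$. It extends smoothly to $\CP^n\setminus\Vs$, in which
$\Vr$ is a closed submanifold.
\end{proof}

\section{Proof of Theorem~\ref{Main}.}

Let $\phi\in Z_R^{(0,q)}(V)$ with $1\le q\le k$, and let
$\gamma\in\E^{k-q}(\kappa)$. Proposition~\ref{Identity} for
$\psi=\Phi(\zeta)\wedge\gamma(z)$ and Lemma~\ref{KernelLemma} give
\begin{multline*}
\langle\phi,\gamma\rangle
=\RR(B\wedge\Phi\wedge\gamma)-\RR(A\wedge\Phi\wedge\gamma)\\
+(-1)^k\,\RR(K\wedge\db\Phi\wedge\gamma)
+(-1)^{k+q}\,\RR(K\wedge\Phi\wedge\db\gamma).
\end{multline*}
The first term vanishes, since $B\wedge\Phi$ has degree $k+q>k$ in
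$d\bar\zeta$. The integrand of the second has degree $q$ in $d\bar\zeta$, so
this term vanishes for $q<k$; for $q=k$ it equals
$\langle L_k[\phi],\gamma\rangle$ by \eqref{Fubini}. The third term vanishes,
since $\db\Phi=0$ on $V$. The fourth is $\langle\db I_q[\phi],\gamma\rangle$.
This proves \eqref{Decomposition}.

By \eqref{Decomposition} the current $\phi-L_k[\phi]$ is exact, so
Proposition~\ref{Projection} gives $L_k^2=L_k$ and completes item (i).
Item (ii) follows from \eqref{Decomposition} and
Proposition~\ref{Smoothness}. In item (iii) the condition $L_k[\phi]=0$ is
sufficient by \eqref{Decomposition} and necessary by
Proposition~\ref{Projection}.\qed

\medskip
{\bf Remark 4.} We compare the kernels with those of \cite{HP1}. Off $\Delta$
the series for $a$ and $b$ both converge on the circle $|t\zeta|=|z|$, so
$[\,\cdot\,]$ is a Cauchy integral over this circle. There
$s=\tau a+(1-\tau)b$ for a scalar $\tau$, because $s$ lies in the span of
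$a,b$ and $\delta s=1$. Hence $sb=\tau ab$ and $sa=-(1-\tau)ab$. In the
presence of the factor $ab$ we may replace $\db s$ by $Z=\tau X+(1-\tau)Y$,
where $X=\db a$ and $Y=\db b$. The polynomial identity
$$\tau\,\frac{Z^k-Y^k}{Z-Y}+(1-\tau)\,\frac{X^k-Z^k}{X-Z}
=\frac{X^k-Y^k}{X-Y}$$
then gives
$$K=\sum_{q=1}^k\big[a\,b\,(\db a)^{q-1}(\db b)^{k-q}\big].$$
For $|\zeta|=|z|=1$ the $q$-th term is, up to normalization, the determinant
that defines $I_q$ in \cite{HP1}, integrated against $t^{-\kappa-1}dt$ along
the fiber $\{t\zeta:\ |t|=1\}$. Likewise, the expansion of
$(1-t\,\bar z\cdot\zeta)^{-k-1}$ turns \eqref{LFormula} into the sum over the
powers $(\bar z\cdot\zeta)^r$, $0\le r\le\kappa$, that defines the projection
there.

\end{document}
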